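\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\title{A sharp computational threshold for dependent directional data\\ with application to small-sphere distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multivariate von Mises distribution is a standard model for dependent angles, and it carries the dependence in multivariate small-sphere distributions. Its likelihood has been regarded as intractable for more than a few angles. We show that tractability is decided by its precision matrix. Whenever this matrix is positive semidefinite, equivalently whenever the mean direction is a mode, simulation and approximation of the normalizing constant take time polynomial in the dimension and the concentrations. For a positive definite precision matrix, the Gibbs sampler contracts relative entropy at least as fast as for the corresponding normal distribution, in every dimension and at every level of concentration. If the condition is relaxed by any fixed relative amount, both problems become NP-hard. These results hold on products of spheres of any dimension. The algorithms apply to dependent small-sphere distributions of both kinds. The main ingredient is an asymptotically sharp transportation inequality for the tangent part of a von Mises-Fisher vector, valid under every log-concave reweighting.
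\end{abstract}

\noindent\textbf{Keywords}: directional data, Gibbs sampler, multivariate von Mises distribution, normalizing constant, polysphere, small sphere, transportation inequality.

\section{Introduction}

A skeletal representation of an organ contains dozens of unit vectors, which move together when the organ bends. A protein backbone is likewise described by a long sequence of dependent angles. Such data lie on a product of spheres. Likelihood inference for them requires a dependent model that can be simulated and normalized when the number $K$ of factors is large.

For angles the usual choice is the multivariate von Mises distribution of \citet{Mardia2008}. \citet{Kim2017} built their dependent small-sphere distribution, the MS2, on it. They reported that maximum likelihood is very expensive for $K>3$, while moment estimates lose accuracy. They left aside simulation and estimation for their general model on higher-dimensional spheres, as well as dependence for small-sphere distributions of the first kind.

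No closed form is known for the normalizing constant when $K>2$. At high concentration the model is close to a normal distribution with a precision matrix $P$, and the normal constant is often substituted. \citet{MardiaVoss} proved that the density is unimodal when $P$ is positive definite, and gave a rejection sampler for this case. At high concentration its acceptance probability is about $2^{-K}$ at best. Gibbs sampling is used in practice \citep{Navarro2017}, but we know of no polynomial bound for it, or for any other algorithm, throughout the unimodal region. Unimodality alone does not give such a bound.

In this paper we prove that the whole region $P\succeq0$ is tractable, and that no fixed relative enlargement of it is, unless $\mathrm{NP}=\mathrm{RP}$. The reason is that the normal approximation is an exact one-sided bound: the covariance, the moment generating function and the convergence rate of the Gibbs sampler are all controlled by their normal counterparts, with no error term. Table~\ref{tab:summary} lists the results.

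\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
Parameter region & Simulation & Normalizing constant & Covariance\\ \hline
$P\succeq\gamma D$, $\gamma>0$ & $O\{(K/\gamma)\log(K/\gamma)\}$ updates & $\mathrm{poly}(K,1/\gamma)$ & $\preceq P^{-1}$\\
$P\succeq0$ & $\mathrm{poly}(K,\kappa_{\max})$ & $\mathrm{poly}(K,\kappa_{\max})$ & \\
$P\succeq-\epsilon D$, $\epsilon>0$ & NP-hard & NP-hard & \\
\end{tabular}
\caption{Results for the multivariate von Mises distribution at fixed accuracy. Here $D$ is the diagonal of $P$, with largest entry $\kappa_{\max}$. The covariance is that of the sines.}
\label{tab:summary}
\end{table}

The closest result is that of \citet{ALZ}, who obtained the normal rate of entropy contraction for smooth, strongly log-concave distributions on Euclidean space. Our distributions are not log-concave, either in the angles or in their sines. For spins on spheres, the criteria of \citet{BB}, \citet{AKV} and \citet{LeakeLi} bound a norm of the interaction by a constant that does not grow with the concentration. For directional data, however, the interactions are typically as large as the concentrations. \citet{Marton} passes from one-site inequalities to entropy contraction under a two-sided norm bound, whereas $P\succeq0$ restricts only one end of the spectrum. One-sided conditions are known to give spectral gaps, for diffusions by Helffer's criterion \citep[see][]{Ledoux} and for Ising models by \citet{GSZ}. To reach the exact threshold we need a one-site inequality whose constant is exactly the concentration parameter. This is Theorem~\ref{thm:one}, the main technical result.

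Section~\ref{sec:models} defines the models and compares them with the normal distribution. Simulation is treated in Section~\ref{sec:gibbs}, likelihood computations in Section~\ref{sec:est}, and hardness in Section~\ref{sec:hard}. Proofs are collected in the Appendix.

\section{Parametric models for dependent directions}\label{sec:models}

\subsection{The multivariate von Mises distribution and its spherical form}

For $k=1,\dots,K$, let $\Sp^{d_k}$ be the unit sphere in $\R^{d_k+1}$, $d_k\ge1$, with a chosen pole $\mu_k$. For $x_k\in\Sp^{d_k}$, put $c_k=\mu_k^\top x_k$, and let $t_k\in\R^{d_k}$ be the projection of $x_k$ orthogonal to $\mu_k$, in orthonormal coordinates. We call $t_k$ the \emph{tangent part} of $x_k$, and write $t=(t_1,\dots,t_K)\in\R^d$, $d=\sum_kd_k$. We study the distribution $\pi$ with density
\begin{equation}\label{eq:model}
\frac1Z\exp\Big\{\sum_{k=1}^K\big(\kappa_kc_k-V_k(t_k)\big)+\frac12t^\top\Lambda t\Big\}
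\end{equation}
relative to the uniform distribution. Here $\kappa_k>0$, each $V_k:\R^{d_k}\to\R$ is convex, and $\Lambda$ is symmetric with zero diagonal blocks. The model is \emph{centred} if every $V_k$ is even. When $d_k=1$ and $V_k=0$, we have $c_k=\cos(\phi_k-\zeta_k)$ and $t_k=\sin(\phi_k-\zeta_k)$, and \eqref{eq:model} is the multivariate von Mises density. Set
\[
D=\mathrm{diag}(\kappa_1I_{d_1},\dots,\kappa_KI_{d_K}),\qquad P=D-\Lambda,\qquad \gamma=\lambda_{\min}(D^{-1/2}PD^{-1/2})\le1 .
\]
If all $V_k=0$, the exponent in \eqref{eq:model} is, up to a constant,
\[
-\tfrac12t^\top Pt-\tfrac12\sum_k\kappa_k(1-c_k)^2 .
\]
Thus $(\mu_1,\dots,\mu_K)$ is the unique global mode if $P\succeq0$, and is not a local mode otherwise.

\subsection{Small-sphere distributions of the first and second kind}

In the MS2 model of \citet{Kim2017}, the vertical coordinates are independent of each other and of the horizontal angles, which are multivariate von Mises. Apart from univariate calculations, the MS2 therefore reduces to \eqref{eq:model}. So does their general model GMS2 on $(\Sp^{p-1})^K$, with $d_k=p-2$ and $V_k=0$, whenever its association matrix acts only on the tangent parts of the horizontal components.

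A small-sphere density of the first kind, with axis $\mu_0$, mode $\mu_1$ and $\nu=\mu_0^\top\mu_1$, has exponent $-\kappa_0(\mu_0^\top x-\nu)^2+\kappa_1\mu_1^\top x$. Take the pole $(\mu_1-\nu\mu_0)/\sqrt{1-\nu^2}$. Then $z=\mu_0^\top x$ is a coordinate of the tangent part, and the exponent is $\kappa c-V(t)$ with
\[
\kappa=\kappa_1\sqrt{1-\nu^2},\qquad V(t)=\kappa_0(z-\nu)^2-\kappa_1\nu z .
\]
Since $V$ is convex, \eqref{eq:model} contains a multivariate model of the first kind with both vertical and horizontal dependence.

\subsection{Comparison with the normal distribution}

Let $\KL$ denote relative entropy and $W_2$ the quadratic Wasserstein distance for the Euclidean norm. We begin with a single direction.

\begin{thm}\label{thm:one}
Let $q\ge1$ and $\kappa>0$, and let $V:\R^q\to\R$ be convex. Let $\xi$ be the law of the tangent part of a direction on $\Sp^q$ with density proportional to $\exp\{\kappa c-V(t)\}$. Then every probability measure $\eta$ on the unit ball satisfies
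\begin{equation}\label{eq:T2}
\frac\kappa2W_2^2(\eta,\xi)\le\KL(\eta\,|\,\xi).
\end{equation}
\end{thm}

For the normal law with covariance $\kappa^{-1}I$, \eqref{eq:T2} is the inequality of \citet{Talagrand}. Letting $\kappa\to\infty$ shows that the factor $1/2$ cannot be increased. The usual convexity proofs do not apply, because the density of $\xi$ tends to infinity at the boundary of the ball.

For several directions, let $x_{-k}$ be $x$ without $x_k$, and put
\[
\KL_k(\eta\,|\,\pi)=E_\eta\,\KL\big(\eta(\cdot\,|x_{-k})\,\big|\,\pi(\cdot\,|x_{-k})\big),\qquad
M=1+K^2\max_k\kappa_k .
\]
Let $\gamma_*=\max\{\gamma,1/(2M)\}$.

\begin{thm}\label{thm:main}
Suppose that $P\succeq0$ in \eqref{eq:model}.
\begin{itemize}
\item[(i)] Every $\eta$ with $\KL(\eta\,|\,\pi)<\infty$ satisfies
\begin{equation}\label{eq:AT}
\gamma_*\,\KL(\eta\,|\,\pi)\le\sum_{k=1}^K\KL_k(\eta\,|\,\pi).
\end{equation}
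\item[(ii)] If $P\succ0$, then $\log E_\pi\exp\{v^\top(t-E_\pi t)\}\le\frac12v^\top P^{-1}v$ for all $v\in\R^d$. In particular, $\mathrm{Cov}_\pi(t)\preceq P^{-1}$.
\end{itemize}
\end{thm}

\begin{remark}
For each $P\succ0$, $\gamma$ is the largest constant for which \eqref{eq:AT} holds at all the precision matrices $nP$, $n\ge1$. Indeed, linearizing \eqref{eq:AT} gives the same inequality between $\mathrm{Var}f$ and $\sum_kE\,\mathrm{Var}(f|x_{-k})$. Take $V_k=0$, $Pv=\gamma Dv$ and $f=v^\top Dt$. Part (ii), applied to the conditional laws, bounds the sum by $v^\top Dv/n$. By Laplace's method, $n\mathrm{Var}f\to v^\top Dv/\gamma$.
\end{remark}

\section{Random data generation}\label{sec:gibbs}

Let $\pi_0$ be the distribution \eqref{eq:model} with $\Lambda=0$. We use the ordinary random-scan Gibbs sampler.

\medskip
Step 1. Draw $x$ from the product distribution $\pi_0$.

Step 2. Repeat $N$ times: choose $k$ uniformly, and redraw $x_k$ from the density proportional to $\exp\{\kappa_kc_k-V_k(t_k)+t_k^\top(\Lambda t)_k\}$.
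\medskip

The draws are von Mises-Fisher when $V_k=0$, and Fisher-Bingham on one sphere for the model of the first kind. Running times count such draws and arithmetic operations.

\begin{thm}\label{thm:gibbs}
Suppose that $P\succeq0$. From any initial law, each update multiplies the relative entropy with respect to $\pi$ by at most $1-\gamma_*/K$. The output of Steps 1 and 2 is within $\epsilon$ of $\pi$ in total variation if $N\ge(K/\gamma_*)\log(M/\epsilon^2)$. For a centred model with $P\succ0$, it is enough that
\begin{equation}\label{eq:N}
N\ge\frac K\gamma\log\frac{d}{4\gamma\epsilon^2}.
\end{equation}
\end{thm}

The bound \eqref{eq:N} has no unspecified constants and does not change when $P$ is rescaled. The skeletal data of \citet{Kim2017} have $K=58$ spokes. For any MS2 model of that size with $\gamma\ge1/4$, $3100$ von Mises updates guarantee an error below $0.01$.

\section{Estimation}\label{sec:est}

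\subsection{The normalizing constant}

Let $\pi_\beta$ and $Z_\beta$ be the distribution and the constant obtained on replacing $\Lambda$ by $\beta\Lambda$. Then $Z_0$ is a product of single-sphere constants, given by Bessel functions when $V_k=0$. With $H=\frac12t^\top\Lambda t$, we have the path sampling identity \citep{GelmanMeng}
\begin{equation}\label{eq:path}
\log(Z/Z_0)=\int_0^1E_{\pi_\beta}H\,d\beta .
\end{equation}
Draw $\beta$ uniformly from $[0,1]$, run the Gibbs sampler for $\pi_\beta$ to accuracy $1/(8m)$, and record $H$. Let $\bar H$ be the average of $m$ independent repetitions.

\begin{prop}\label{prop:Z}
If $P\succeq0$ and $m\ge8M^2/\epsilon^2$, then $|\bar H-\log(Z/Z_0)|\le\epsilon$ with probability at least $3/4$. For a centred model with $P\succ0$, it is enough that $m\ge32K^2d^2/(\gamma\epsilon)^2$. The running time is polynomial in $(d,M,1/\epsilon)$ in the first case and in $(d,1/\gamma,1/\epsilon)$ in the second.
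\end{prop}

\subsection{Maximum likelihood for the MS2}

The moment method estimates $P$ by the inverse of the sample second-moment matrix of the sines. By Theorem~\ref{thm:main}(ii), its limit is $\succeq P$, so its asymptotic bias always points towards too much concentration. The likelihood itself can be maximized instead.

\begin{prop}\label{prop:mle}
Fix a sample, an axis and horizontal mean directions for the MS2 model. Let $\ell(P)$ be the average negative log-likelihood of the horizontal angles, and let $\mathcal P=\{P\succeq0:\mathrm{tr}\,P\le L\}$. In time polynomial in $K$, $L$, $1/\epsilon$ and the sample size, a randomized algorithm finds $\hat P\in\mathcal P$ with $E\,\ell(\hat P)\le\min_{\mathcal P}\ell+\epsilon$.
\end{prop}

We make no claim about the outer maximization over the axis and the mean directions. That problem is not convex, but it does not affect the constant $Z$.

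\section{Beyond the threshold}\label{sec:hard}

\begin{thm}\label{thm:hard}
Fix $q\ge1$ and a rational $\epsilon\in(0,1]$. Consider the models \eqref{eq:model} on $(\Sp^q)^K$ with $V_k=0$, $\kappa_k\le K^5$, rational parameters and $P\succeq-\epsilon D$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm can do either of the following for all these models:
\begin{itemize}
\item[(i)] approximate $\log Z$ within $K$ with probability $3/4$;
\item[(ii)] simulate the signs of the coordinates of $t$ within total variation $1/2$.
\end{itemize}
\end{thm}

This is a statement about the worst case, and particular models outside $P\succeq0$ may be easy. We do not claim that the condition is necessary within the subfamily of the first kind. Interactions involving the coordinates $c_k$ are not covered by our results.

\appendix
\section*{Appendix}

Theorem~\ref{thm:one} is reduced to two lemmas in one dimension. The first bounds the Stein kernel $G/\rho$ of the sine of a von Mises angle.

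\begin{lem}\label{lem:stein}
Let $\kappa>0$ and $b\in\R$. For $|s|<1$, put $c=\sqrt{1-s^2}$ and $\rho(s)=e^{bs}\cosh(\kappa c)/c$. Let $m$ be the mean of the density proportional to $\rho$, and let $G(s)=\int_s^1(z-m)\rho(z)\,dz$. Then $0<G\le\rho/\kappa$ on $(-1,1)$.
\end{lem}

\begin{proof}
Positivity is clear, and by reflection we may assume $b\ge0$. Write $(\kappa,b)=R(\cos\alpha,\sin\alpha)$ with $0\le\alpha<\pi/2$. Let $A=I_1/I_0$ be the ratio of modified Bessel functions. The image of $e^{R\cos(\phi-\alpha)}d\phi$ under the sine is $2\rho(s)\,ds$, so $m=A(R)\sin\alpha$.

\emph{Step 1: a formula for $G$.} Let $w(\lambda)=I_0(\lambda R)/I_0(R)$. The identities $I_0'=I_1$ and $rI_1'(r)=rI_0(r)-I_1(r)$ give
\[
\frac d{d\lambda}\Big[\lambda e^{\lambda Ry}\{yI_0(\lambda R)-I_1(\lambda R)\}\Big]=\{y-\lambda R(1-y^2)\}e^{\lambda Ry}I_0(\lambda R).
\]
Integrating over $[0,1]$ with $y=\cos\theta$, we find that
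\begin{equation}\label{eq:prim}
\Phi(\theta)=\sin\theta\int_0^1e^{\lambda R\cos\theta}w(\lambda)\,d\lambda
\quad\text{satisfies}\quad
\Phi'(\theta)=\{\cos\theta-A(R)\}e^{R\cos\theta}.
\end{equation}
With $\theta=\phi-\alpha$, we have $\sin\phi-m=\cos\alpha\sin\theta+\sin\alpha\{\cos\theta-A(R)\}$. Hence $(\sin\phi-m)e^{R\cos\theta}$ has the primitive $-R^{-1}\cos\alpha\,e^{R\cos\theta}+\sin\alpha\,\Phi(\theta)$. Its increment from $\phi=\arcsin s$ to $\phi=\pi-\arcsin s$ is $2G(s)$. Put $h=\kappa c$. At these two endpoints, $R\cos\theta=bs\pm h$ and $\sin\theta=s\cos\alpha\mp c\sin\alpha$. It follows that
\begin{equation}\label{eq:G}
\begin{split}
\frac{\kappa G(s)}{\rho(s)}={}&c\cos^2\alpha\tanh h\\
&+\frac{h\sin\alpha}{\cosh h}\int_0^1(c\sin\alpha\cosh\lambda h-s\cos\alpha\sinh\lambda h)\,e^{-(1-\lambda)bs}w(\lambda)\,d\lambda .
\end{split}
\end{equation}
Define
\[
u=\tanh h,\qquad \omega(\lambda)=e^{(1-\lambda)R}w(\lambda),\qquad
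Y_\pm=\frac{h}{e^{2h}+1}\int_0^1(e^{2\lambda h}\pm1)\,\omega(\lambda)\,d\lambda .
\]
Since $h-bs\le R$, we have $e^{-(1-\lambda)bs}w\le e^{-(1-\lambda)h}\omega$. Thus \eqref{eq:G} gives
\[
\kappa G/\rho\le c\,(u\cos^2\alpha+Y_+\sin^2\alpha)+|s|\,Y_-\sin\alpha\cos\alpha .
\]
By the Cauchy--Schwarz inequality and $c^2+s^2=1$,
\[
(\kappa G/\rho)^2\le u^2\cos^4\alpha+(2uY_++Y_-^2)\sin^2\alpha\cos^2\alpha+Y_+^2\sin^4\alpha .
\]
Comparing with $(\cos^2\alpha+\sin^2\alpha)^2=1$, it remains to prove
\begin{equation}\label{eq:goal}
Y_+\le1,\qquad 2uY_++Y_-^2\le2 .
\end{equation}

\emph{Step 2: two bounds on $\omega$.} Taking $\theta=\pi$ in \eqref{eq:prim} gives $\int_0^1\omega=1+A(R)\le2$.

Next, let $p(r)=r\{1-A(r)\}$. We claim that $p<2/3$. From $A'=1-A/r-A^2$ we get $p'=1-(1+A)p$, and $p(0)=0$. At a first point $r$ with $p(r)=2/3$ we would have $p'(r)\ge0$, so $A(r)\le1/2$ and $r\le4/3$. Comparison of power series gives $I_2(r)\le rI_1(r)/4$, and $I_0=I_2+2I_1/r$. Therefore $A(r)\ge r/(2+r^2/4)>3r/8$. Then $p(r)<r(1-3r/8)\le2/3$, a contradiction. Consequently
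\[
\omega(\lambda)=\exp\int_{\lambda R}^R\frac{p(r)}r\,dr\le\lambda^{-2/3}.
\]

\emph{Step 3: proof of \eqref{eq:goal}.} Put $z=2h$. Expanding $e^{\lambda z}-1$ and using $\omega\le\lambda^{-2/3}$, we obtain
\[
2(e^z+1)Y_-\le\sum_{j\ge2}\frac{j}{j-2/3}\,\frac{z^j}{j!}
\le\frac97(e^z-1)+z\Big(-\frac97+\frac{3z}{28}-\frac{z^3}{280}\Big),
\]
because the coefficients $j/(j-2/3)$ decrease and begin $3/2,\ 9/7,\ 6/5$. The last bracket is negative: use its first two terms if $z\le12$, and its last two if $z\ge12$. Hence $Y_-\le9u/14$.

Let $v=1/\cosh h$, so that $u^2+v^2=1$. As $\int_0^1\omega\le2$ and $2he^{-h}\le2/e<3/4$,
\[
Y_+\le Y_-+2he^{-h}v\le\tfrac9{14}u+\tfrac34v .
\]
Therefore $Y_+^2\le(9/14)^2+(3/4)^2<1$, and
\[
2uY_++Y_-^2\le\tfrac{333}{196}u^2+\tfrac32uv\le\big(\tfrac{333}{196}+\tfrac9{32}\big)u^2+2v^2\le2 .\qedhere
\]
\end{proof}

Call a pair $(f,g)$ of continuous functions \emph{admissible} if $g(z)-f(y)\le\|z-y\|^2/2$ for all $y,z$ in their domain. The next lemma is the monotone transport argument of \citet{Talagrand}, carried out in a coordinate adapted to the Stein kernel. For related uses of this kernel, see \citet{Saumard}.

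\begin{lem}\label{lem:interval}
Let $\rho$ and $G$ be smooth and positive on a compact interval $I$, with $G'(y)=-(y-m)\rho(y)$ for some $m$, and $G\le\rho/\kappa$. Let $Y$ have density proportional to $\rho$ on $I$. Then $\log Ee^{\kappa g(Y)}\le\kappa Ef(Y)$ for every admissible pair.
\end{lem}

\begin{proof}
Rescale $\rho$ and $G$ so that $\int_I\rho=1$. Let $\eta$ have density proportional to $e^{\kappa g}\rho$. The increasing map $T$ from $\rho$ to $\eta$ is $C^1$ and fixes the endpoints of $I$. Choose $\psi$ with $\psi'=\rho/G\ge\kappa$, so that $(\log G)'(z)=-(z-m)\psi'(z)$. By change of variables and $-\log a\ge1-a$,
\begin{align*}
\KL(\eta\,|\,\rho)&=E\Big[\log\frac{G(Y)}{G(T(Y))}-\log\frac{(\psi\circ T)'(Y)}{\psi'(Y)}\Big]\\
&\ge E\int_Y^{T(Y)}(z-m)\psi'(z)\,dz-\int_IG\,(\psi\circ T-\psi)' .
\end{align*}
Integration by parts has no boundary terms, and turns the last integral into $E[(Y-m)\{\psi(T(Y))-\psi(Y)\}]$. Thus
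\[
\KL(\eta\,|\,\rho)\ge E\int_Y^{T(Y)}(z-Y)\psi'(z)\,dz\ge\frac\kappa2E\{T(Y)-Y\}^2 .
\]
Finally, $\log Ee^{\kappa g(Y)}=\kappa Eg(T(Y))-\KL(\eta\,|\,\rho)\le\kappa Ef(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We use the Lov\'asz--Simonovits localization principle in the form given by \citet{FG}. Let $F_1,F_2$ be continuous on a compact convex set, and consider the log-concave probability measures on that set with $\int F_1\ge0$. If there are any, the maximum of $\int F_2$ among them is attained at a point mass or at a measure with log-affine density on a segment.

The density of $\xi$ is proportional to $e^{-V}\rho_0$, where $\rho_0(t)=\cosh(\kappa c)/c$ and $c=(1-\|t\|^2)^{1/2}$. Let $\xi_a$ be $\xi$ conditioned on $\|t\|\le a<1$, and let $(f,g)$ be admissible on the closed unit ball. We claim that
\begin{equation}\label{eq:dual}
\log\int e^{\kappa g}\,d\xi_a\le\kappa\int f\,d\xi_a .
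\end{equation}
Subtracting a constant from $f$ and $g$, assume $\int f\,d\xi_a=0$. Suppose that \eqref{eq:dual} fails. Since $e^{-V}$ is log-concave, localization on $\{\|t\|\le a\}$ with $F_1=-f\rho_0$ and $F_2=(e^{\kappa g}-1)\rho_0$ gives a probability measure $\xi'$ with
\begin{equation}\label{eq:bad}
\int f\,d\xi'\le0,\qquad\int e^{\kappa g}\,d\xi'>1 .
\end{equation}
Here $\xi'$ is a point mass, or has density $\rho_0$ times a log-affine function on a segment. A point mass is impossible because $g\le f$.

In the second case, the segment lies in the interior of a chord of the unit ball, of half-length $r\le1$. At signed distance $y=rs$ from the midpoint of the chord, $c=r\sqrt{1-s^2}$. In the variable $s$, the density of $\xi'$ is therefore a restriction of the function $\rho$ of Lemma~\ref{lem:stein}, with $\kappa r$ in place of $\kappa$. In the variable $y$, that lemma bounds the ratio $G/\rho$ by $r^2/(\kappa r)\le1/\kappa$. Lemma~\ref{lem:interval} now contradicts \eqref{eq:bad}.

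Letting $a\to1$ gives \eqref{eq:dual} for $\xi$. By the variational inequality for relative entropy,
\[
\kappa\int g\,d\eta\le\KL(\eta\,|\,\xi)+\log\int e^{\kappa g}d\xi\le\KL(\eta\,|\,\xi)+\kappa\int f\,d\xi .
\]
By Kantorovich duality, the supremum of $\int g\,d\eta-\int f\,d\xi$ over admissible pairs is $W_2^2(\eta,\xi)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The device of applying a triangular transport map one block at a time is taken from \citet{ALZ}. We replace their convexity argument by Theorem~\ref{thm:one}. In Steps 1--3, $\pi$ denotes the law of $t$ on the product of unit balls, and also its density. Each conditional law $\pi(\cdot\,|t_{-k})$ satisfies \eqref{eq:T2} with $\kappa_k$, since conditioning only adds a linear function to $V_k$.

\emph{Step 1: an entropy identity.} Let $\eta,\eta'$ have densities $f,g$ whose ratios to $\pi$ are bounded away from zero and infinity. Let $f_k,g_k$ be their conditional densities of $t_k$ given $t_{<k}$. Recursively, let $T_k(t_{<k},\cdot)$ be the optimal map from $f_k(\cdot\,|t_{<k})$ to $g_k(\cdot\,|T_1,\dots,T_{k-1})$. By Brenier's theorem it is unique, invertible almost everywhere, and the gradient of a convex function. It has a jointly measurable version \citep[Corollary 5.22]{Villani}. The map $T=(T_1,\dots,T_K)$ sends $\eta$ to $\eta'$.

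Let $T^k$ replace $t_k$ by $T_k(t)$ and keep the other blocks. Let $\eta^k$ be the image of $\eta$ under $T^k$, with density $f^k$. Put $j_k(t)=f_k(t_k|t_{<k})/g_k(T_k|T_{<k})$. An invertible map preserves likelihood ratios, so almost everywhere
\[
f^k(T^kt)=f(t)/j_k(t),\qquad g(Tt)=f(t)\Big/\prod_kj_k(t).
\]
With $\Delta=Tt-t$, the form of \eqref{eq:model} gives
\[
\log\frac{\pi(Tt)}{\pi(t)}=\sum_k\log\frac{\pi(T^kt)}{\pi(t)}+\frac12\Delta^\top\Lambda\Delta .
\]
Combining these relations,
\[
\log\frac f\pi(t)-\log\frac g\pi(Tt)=\sum_k\Big\{\log\frac f\pi(t)-\log\frac{f^k}\pi(T^kt)\Big\}+\frac12\Delta^\top\Lambda\Delta .
\]
The terms $\log(f^k/\pi)(T^kt)$ have $\eta$-integrable negative parts and a bounded sum, so each is integrable. Since $\eta$ and $\eta^k$ give the same law to $t_{-k}$, integration and the chain rule yield
\begin{equation}\label{eq:id}
\KL(\eta\,|\,\pi)-\KL(\eta'|\,\pi)=\sum_k(a_k-b_k)+\frac12E_\eta\Delta^\top\Lambda\Delta,
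\end{equation}
where $a_k=\KL_k(\eta\,|\,\pi)$ and $b_k=\KL_k(\eta^k|\,\pi)$.

\emph{Step 2: the displacement.} The gradient of a convex function is an optimal map for every absolutely continuous source on the ball. In particular, $T_k$ is optimal from $\eta(\cdot\,|t_{-k})$ to $\eta^k(\cdot\,|t_{-k})$. The triangle inequality through $\pi(\cdot\,|t_{-k})$, Theorem~\ref{thm:one} and Minkowski's inequality give
\begin{equation}\label{eq:disp}
\frac{\kappa_k}2E_\eta\|\Delta_k\|^2\le(\sqrt{a_k}+\sqrt{b_k})^2 .
\end{equation}

\emph{Step 3: two choices of $\eta,\eta'$.} Assume $\gamma>0$. First take $\eta'=\pi$. We have $\Lambda\preceq(1-\gamma)D$ and
\[
(1-\gamma)(\sqrt a+\sqrt b)^2\le(\gamma^{-1}-1)a+b .
\]
Thus \eqref{eq:id} and \eqref{eq:disp} give $\KL(\eta\,|\,\pi)\le\gamma^{-1}\sum_ka_k$. To treat any $\eta$ of finite entropy, truncate $F=d\eta/d\pi$ to $[1/n,n]$ and normalize. Both sides converge by dominated convergence, because $F\log^+F$ is integrable, and by Jensen's inequality the same holds for $E_\pi(F|t_{-k})$ in place of $F$.

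Next take $\eta=\pi$ and $\eta'\propto e^{v^\top t}\pi$. Now $a_k=0$, so \eqref{eq:id} and \eqref{eq:disp} give $\KL(\eta'|\,\pi)\ge\frac12E\Delta^\top P\Delta$. Hence
\[
\log E_\pi e^{v^\top(t-E_\pi t)}=v^\top E\Delta-\KL(\eta'|\,\pi)\le\tfrac12v^\top P^{-1}v .
\]
Expansion at $v=0$ completes the proof of (ii).

\emph{Step 4: return to the spheres.} Identify $x_k$ with $(t_k,e_k)$, where $e_k=\mathrm{sign}\,c_k$. Under $\pi$ the signs are independent given $t$, and the law of $e_k$ depends only on $t_k$. Apply the chain rule, then Step 3 to the law of $t$, and the standard tensorization of entropy for product measures to the signs. This gives
\begin{align*}
\gamma\,\KL(\eta\,|\,\pi)\le\sum_kE_\eta\Big[&\KL\big(\eta(dt_k|t_{-k})\,\big|\,\pi(dt_k|t_{-k})\big)\\
&+\KL\big(\eta(de_k|t,e_{-k})\,\big|\,\pi(de_k|t_k)\big)\Big].
\end{align*}
By convexity, the expected first term can only increase if $\eta$ is also conditioned on $e_{-k}$. After that change the $k$th summand equals $\KL_k(\eta\,|\,\pi)$. So \eqref{eq:AT} holds with the constant $\gamma$.

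\emph{Step 5: the constant $1/(2M)$.} If $P\succeq0$, then $t^\top Pt\le K\sum_kt_k^\top P_{kk}t_k$, and so
\begin{equation}\label{eq:osc}
-(K-1)D\preceq\Lambda\preceq D .
\end{equation}
Thus $H=\frac12t^\top\Lambda t$ has oscillation at most $M/2$. The model with interaction $(1-1/M)\Lambda$ has precision matrix $\succeq D/M$, so it satisfies \eqref{eq:AT} with $1/M$. Its log-density differs from that of $\pi$ by a function of oscillation at most $1/2$. We conclude by the Holley--Stroock argument. In terms of $F=d\eta/d\pi$, each entropy in \eqref{eq:AT} is the infimum of $\int\{F\log(F/a)-F+a\}\,d\pi$, over positive constants $a$ for $\KL$ and over positive functions $a(x_{-k})$ for $\KL_k$. These expressions are homogeneous in $F$ and have nonnegative integrands. Changing the measure therefore costs a factor of at most $e^{1/2}<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
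Updating $x_k$ lowers $\KL(\eta\,|\,\pi)$ by exactly $\KL_k(\eta\,|\,\pi)$. Convexity of relative entropy and \eqref{eq:AT} give the contraction. For the initial law,
\[
\KL(\pi_0|\,\pi)=\log E_{\pi_0}e^H-E_{\pi_0}H\le M/2 .
\]
In a centred model, $E_{\pi_0}H=0$ and $E_\pi t=0$. Also $\log E_{\pi_0}e^H\le E_\pi H$, because $\KL(\pi\,|\,\pi_0)\ge0$. By Theorem~\ref{thm:main}(ii),
\[
\KL(\pi_0|\,\pi)\le\tfrac12E_\pi t^\top Dt\le\tfrac12\mathrm{tr}(DP^{-1})\le d/(2\gamma).
\]
Both bounds on $N$ now follow from Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
For $0\le\beta\le1$ we have $D-\beta\Lambda\succeq\gamma D$, so Theorem~\ref{thm:gibbs} applies uniformly to $\pi_\beta$. The $m$ draws can be coupled with exact draws so that all agree with probability at least $7/8$. For exact draws, $\bar H$ is unbiased by \eqref{eq:path}. By \eqref{eq:osc}, $|H|\le\frac K2t^\top Dt\le M$.

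In the centred case, Theorem~\ref{thm:main}(ii) bounds the two-sided tail of each coordinate of $(\gamma D)^{1/2}t$ at $r$ by $2e^{-r^2/2}$. Its fourth moment is then at most $16$, which gives $EH^2\le4K^2d^2/\gamma^2$. In both cases, Chebyshev's inequality bounds the failure probability for exact draws by $1/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mle}]
Define $S(x)$ by $S_{kk}=2(1-c_k)$ and $S_{kl}=t_kt_l$ for $k\ne l$, and let $\bar S$ be its sample mean. Then
\[
\ell(P)=\tfrac12\mathrm{tr}(P\bar S)+\log\int e^{-\mathrm{tr}(PS(x))/2}\,dx
\]
is convex, with gradient $(\bar S-E_PS)/2$. Run projected gradient descent on $\mathcal P$ from $P=0$, for $N$ steps of size $L/(2K\sqrt N)$. Each projection needs one eigendecomposition. Replace $E_PS$ by $S(x)$, where $x$ is a fresh Gibbs draw of accuracy $\delta$. (If $P_{kk}=0$, the $k$th row vanishes and that angle is independent and uniform.)

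In the Frobenius norm, the estimated gradient has size at most $2K$ and bias at most $2K\delta$, and $\mathcal P$ lies in the ball of radius $L$. Let $\hat P$ be the average of the iterates. Telescoping the squared distances to a minimizer gives the usual bound
\[
E\,\ell(\hat P)-\min_{\mathcal P}\ell\le2KL/\sqrt N+4KL\delta .
\]
Take $N\ge(4KL/\epsilon)^2$ and $\delta\le\epsilon/(8KL)$. Each draw takes polynomial time, since $M\le1+K^2L$ on $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the NP-hard maximum cut problem. Take a graph with $n$ vertices, edge set $\mathcal E$ and maximum cut size $C$. Give vertex $i$ two directions $x_i,x_i'$, so that $K=2n$. Let $s_i,s_i'$ be their first tangent coordinates. Put
\[
\beta=1+\epsilon/2,\qquad\sigma^2=1-\beta^{-2}\le\epsilon,\qquad\delta=\sigma^4/(5n^3),\qquad a=\delta\sigma^2,\qquad\kappa=n^5 .
\]
Consider the density proportional to $e^{\kappa F}$, where
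\[
F(x)=\sum_i(c_i+c_i'+\beta s_is_i')-\delta\sum_{ij\in\mathcal E}s_is_j .
\]
It has the form \eqref{eq:model}, with $D=\kappa I$ and $\Lambda\preceq(\beta+n\delta)D\preceq(1+\epsilon)D$.

Write $r=1-c^2-s^2\in[0,1]$, and similarly $r'$. Then
\[
c+c'+\beta ss'=\beta+\beta^{-1}-\frac\beta2\big\{(c-\beta^{-1})^2+(c'-\beta^{-1})^2+(s-s')^2+r+r'\big\}.
\]
For $u=\big||s|-\sigma\big|$ we have $\sigma u\le|s^2-\sigma^2|\le2|c-\beta^{-1}|+r$, so $\sigma^2u^2\le5\{(c-\beta^{-1})^2+r\}$. Also, $s_is_j$ differs from $\sigma^2\,\mathrm{sign}(s_i)\,\mathrm{sign}(s_j)$ by at most $u_i+u_j$, where we set $\mathrm{sign}(0)=1$.

Let $C(x)$ be the size of the cut defined by these signs, and let $F_0=n(\beta+\beta^{-1})+a(2C-|\mathcal E|)$. The preceding estimates give
\begin{equation}\label{eq:cut}
\begin{split}
F(x)&\le F_0-2a\{C-C(x)\}+\sum_i\big(n\delta u_i-\sigma^2u_i^2/10\big)\\
&\le F_0-2a\{C-C(x)\}+a/2 .
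\end{split}
\end{equation}
The value $F_0$ is attained at $c_i=c_i'=\beta^{-1}$ and $s_i=s_i'=\pm\sigma$, with the signs of a maximum cut. As $F$ is $3$-Lipschitz in each direction, $F\ge F_0-a/2$ on a product of caps of radius $a/(6K)$. This set has uniform probability $e^{-O(n\log n)}$. Therefore
\[
\kappa(F_0-a/2)-O(n\log n)\le\log Z\le\kappa(F_0+a/2).
\]
Here $\kappa a=\sigma^6n^2/5$, and different values of $C$ give values of $\kappa F_0$ at least $2\kappa a$ apart. For large $n$, an approximation of $\log Z$ within $K$ thus determines $C$.

By \eqref{eq:cut} and the lower bound on $Z$, the probability that $C(x)<C$ is at most $e^{-\kappa a+O(n\log n)}$, which tends to zero. A sampler as in (ii) therefore finds a maximum cut with probability at least $1/3$ for large $n$. Either algorithm would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

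\end{document}
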